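\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\rimp}{\Rightarrow}
\newcommand{\dimp}{\Leftrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\AX}{\Lambda^{\mathrm{q}}}
\newcommand{\AXf}{\Lambda^{\mathrm{fin}}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}

\title{Reasoning About Common Knowledge in All Finite Populations}
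\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give complete axiomatizations and optimal decision procedures for
reasoning about knowledge and common knowledge when the number of agents is
finite but unknown. The language quantifies over agents with two variables,
nests their knowledge freely, and has common knowledge among any definable
group, applied to formulas with at most one free variable. In this language
an infinite population is not a faithful model of a large finite one.
Validity in all finite populations is nevertheless decidable and
2EXPTIME-complete, and it is axiomatized by adding one rule to the axioms for
arbitrary populations. A formula that is valid for a triply exponential number
of agents is valid for every finite number, and this bound is tight. The
results hold for K, T, S4, S5, and KD45. Adding equality, a third variable,
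or a second free variable under common knowledge makes a recursive
axiomatization impossible.
\end{abstract}

\section{Introduction}

A claim about what the processes in a protocol know, or what the traders in a
market know, is usually meant to hold however many of them there are. The
classical theory of knowledge and common knowledge \cite{FHMV} fixes the
agents in advance, and so can check such a claim only for one number of agents
at a time. Halpern and Shore \cite{HS} proposed treating a population with no
known bound as an infinite set. They gave complete axioms and
exponential-time decision procedures for the operators $K_i$, $E_G$, and
$C_G$ in that setting. For their language the idealization is harmless, since
their results show that a formula is sensitive to the sizes of groups only up
to a threshold linear in its length.

That language, however, cannot say that \emph{some} agent knows a fact, or
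that one agent knows something \emph{about} another. A specification such as
``for each client, it is common knowledge among the nonfaulty agents that
some server knows that the client knows that it is assigned to that server''
needs quantifiers:
\[
\forall y\,\bigl(\mathit{Client}(y)\rimp C_{\mathit{Nonfaulty}(x)}\,
\exists x\,(\mathit{Server}(x)\land K_xK_y\,\mathit{Assigned}(y,x))\bigr).
\]
Once quantifiers are present, the idealization fails. We can describe a set
of suspects that never grows and can always be made smaller
(Example~\ref{example}), and this is possible only in an infinite
population. Two questions arise.
\begin{itemize}
\item Can we decide whether a formula holds in \emph{every finite}
population? It is not clear that these formulas are even recursively
enumerable; for first-order logic they are not. We show that the problem is
2EXPTIME-complete, and we determine how many agents must be considered: the
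answer is triply exponential in the length of the formula.
\item What must be added to the axioms in order to reason about finite
populations? We show that one rule suffices. It says that a nonempty definable
family of groups has a maximal member.
\end{itemize}
Both answers hold for each of the five notions of knowledge and belief
considered in \cite{HS}. The same proof gives a complete axiomatization and a
2EXPTIME decision procedure for arbitrary populations.

Logics that quantify over the index of a modal operator go back at least to
Grove \cite{Grove} and to Fitting, Thalmann, and Voronkov \cite{FTV}, who
call them term-modal logics. The closest earlier result is that of
Padmanabha and Ramanujam \cite{PR}. They prove the two-variable fragment
decidable, for unrestricted accessibility relations and without common
knowledge. In their setting every satisfiable formula has a model with
finitely many agents, so the questions above do not arise. Humml and
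Schr\"oder \cite{HuS} study common knowledge among abstractly described
groups, without quantifiers. With a fixed finite set of knowers, first-order
common knowledge logic is not axiomatizable \cite{Wolter}. Its
\emph{monodic} fragment, where modal operators apply only to formulas with at
most one free variable, is axiomatizable over arbitrary domains \cite{SWZ}.
We impose that restriction on common knowledge alone. Monodic logics over
finite domains have been treated for linear time \cite{HWZ}, where models do
not branch. We know of no earlier decision procedure or complete
axiomatization for a logic with common knowledge and quantification over a
finite but unbounded set of agents.

Our proof uses a game on types, in the spirit of the quasimodels of
\cite{HWZ}. Its counting argument comes from the work of Bertrand et al.\
\cite{BDGGG} on controlling a population of identical automata. The notion of
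a leak, the list that tracks leaks, the even division of agents, and the use
of repeated halving for lower bounds are all adapted from that paper; we
prove what we need about them.

Section~\ref{syntax} defines the logic. Section~\ref{results} states the main
results and proves the lower bounds. Section~\ref{proofs} proves completeness
and the upper bounds.

\section{Syntax, Semantics, and Axioms}\label{syntax}

\paragraph{Syntax:} We start with infinitely many variables, including $x$
and $y$, and infinitely many predicate symbols of each of the arities $0$,
$1$, and $2$. There is no equality. The language $\Lan$ is obtained from the
atomic formulas by closing under $\neg$, $\land$, $\forall z$, and $K_z$, for
each variable $z$, and under $C_\gamma$, for each $\gamma\in\Lan$ with no
free variable other than $x$. We read $C_\gamma\psi$ as ``$\psi$ is common
knowledge among the agents $x$ that satisfy $\gamma$''. The index of $K_z$ is
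a free occurrence of $z$. The subscript $\gamma$ counts as a subformula, but
it contributes no free variables, and substitutions leave it alone. We use
the abbreviations
\[
E_\gamma\psi=\forall z(\gamma[z/x]\rimp K_z\psi)\ \ (z\text{ new}),\qquad
\Box\psi=\psi\land C_{\true}\psi,\qquad \Diamond\psi=\neg\Box\neg\psi .
\]
The fragment $\Lan^2$ consists of the formulas that use only the variables
$x$ and $y$ and in which $\psi$ has at most one free variable in every
subformula $C_\gamma\psi$. There is no such restriction on $K_x$ and $K_y$.

\paragraph{Semantics:} A \emph{structure} is a tuple
$M=(\A,S,\pi,\{\K_a:a\in\A\})$. Here $\A$ is a nonempty set of agents, the
\emph{population}; $S$ is a set of states; $\pi(s)$ interprets the predicate
symbols over $\A$, for each $s\in S$; and each $\K_a$ is a binary relation on
$S$. Formulas are evaluated at a state under an assignment $g$ of agents to
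variables. The first-order clauses are standard. We write $\psi[a,b]$ to
indicate that $x$ is assigned $a$ and $y$ is assigned $b$, and we omit
values that do not matter. There is a \emph{$\gamma$-step} from $s$ to $t$ if
$(s,t)\in\K_a$ for some $a$ such that $\gamma[a]$ is true at $s$. The modal
clauses are:
\begin{description}
\item[] $(M,s,g)\models K_z\psi$ iff $(M,t,g)\models\psi$ whenever
$(s,t)\in\K_{g(z)}$;
\item[] $(M,s,g)\models C_\gamma\psi$ iff $(M,t,g)\models\psi$ whenever $t$
is reached from $s$ by one or more $\gamma$-steps.
\end{description}
Groups may thus vary from state to state, as the group of nonfaulty processes
does. The formula
$\mathit{Rigid}(G)=\forall y(\Box G(y)\lor\Box\neg G(y))$ says that $G$ is
the same set at all reachable states. For such a $G$, the operators
$E_{G(x)}$ and $C_{G(x)}$ are those of \cite{HS}, except that the size of $G$
is left open.

Throughout, $\Lambda$ is one of K, T, S4, S5, and KD45. A
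\emph{$\Lambda$-structure} is one whose relations $\K_a$ are, respectively,
arbitrary; reflexive; reflexive and transitive; equivalence relations; or
Euclidean, serial, and transitive. Validity and satisfiability refer to
$\Lambda$-structures. A structure has a \emph{finite population} if $\A$ is
finite; $S$ may be infinite.

\paragraph{Axioms:} The system $\AX$ contains the axioms and rules of
first-order logic without equality, for formulas of $\Lan$, together with the
following.
\begin{description}
\item[K1.] $K_z(\phi\rimp\psi)\rimp(K_z\phi\rimp K_z\psi)$.
\item[KGen.] From $\phi$ infer $K_z\phi$.
\item[BF.] $\forall z'K_z\phi\rimp K_z\forall z'\phi$, if $z'$ is not $z$.
\item[C1.] $C_\gamma\phi\rimp E_\gamma(\phi\land C_\gamma\phi)$.
\item[RC1.] From $\chi\rimp E_\gamma(\psi\land\chi)$ infer
$\chi\rimp C_\gamma\psi$.
\end{description}
It also contains the usual axioms of $\Lambda$: $K_z\phi\rimp\phi$ for T, S4,
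and S5; $\neg K_z\false$ for KD45; $K_z\phi\rimp K_zK_z\phi$ for S4, S5, and
KD45; and $\neg K_z\phi\rimp K_z\neg K_z\phi$ for S5 and KD45. It is routine
to check that $\AX$ is sound.

Now let $\alpha$ have at most $x$ free, and let $\beta$ have at most $x$ and
$y$ free. Each state and each agent $x$ satisfying $\alpha$ there determine a
group $\{y:\beta\}$. For a unary predicate $R$, let
$\mathit{Max}(R,\alpha,\beta)$ be the sentence
\[
\mathit{Rigid}(R)\ \land\ \Diamond\exists x\bigl(\alpha\land\forall
y(\beta\dimp R(y))\bigr)\ \land\ \Box\forall x\bigl(\alpha\land\forall
y(R(y)\rimp\beta)\rimp\forall y(\beta\rimp R(y))\bigr).
\]
It says that $R$ names a maximal group of this form. The system $\AXf$ is
$\AX$ with one more rule.
\begin{description}
\item[Fin.] From $\mathit{Max}(R,\alpha,\beta)\rimp\chi$ infer
$\Diamond\exists x\,\alpha\rimp\chi$, if $R$ does not occur in $\alpha$,
$\beta$, or $\chi$.
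\end{description}
This rule is sound for finite populations. If $\Diamond\exists x\,\alpha$
holds at $s$, then the groups determined at $s$ and the states reachable from
it form a nonempty family of subsets of a finite set. Reinterpreting $R$
everywhere as a maximal member makes $\mathit{Max}(R,\alpha,\beta)$ true at
$s$ and does not affect $\chi$.

\section{The Main Results and Their Limits}\label{results}

We begin with completeness. Derivations may use arbitrary formulas of $\Lan$.

\begin{theorem}\label{complete}
For each $\Lambda$ and each $\phi\in\Lan^2$:
\begin{enumerate}
\item[(a)] $\phi$ is valid in all populations iff it is provable in $\AX$;
\item[(b)] $\phi$ is valid in all finite populations iff it is provable in
$\AXf$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{complexity}
For each $\Lambda$, satisfiability of $\Lan^2$ formulas in some finite
population is 2EXPTIME-complete. So is satisfiability in some population.
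Both problems can be decided in time $2^{2^{O(|\phi|)}}$.
\end{theorem}

The \emph{spectrum} of $\phi$ is the class of cardinalities of the
populations in which it is satisfiable.

\begin{theorem}\label{cutoff}
There is a constant $c$ such that, for each $\Lambda$, the spectrum of every
$\phi\in\Lan^2$ is empty, or consists of all infinite cardinals, or consists
of all cardinals $\ge N$ for some finite
\[
N\le 2^{2^{2^{c|\phi|}}}.
\]
All three cases occur, and the bound is optimal up to the choice of $c$.
\end{theorem}

One part of Theorem~\ref{cutoff} is immediate. Given a surjection
$f:\A'\to\A$, let each $a\in\A'$ have the relation $\K_{f(a)}$, and pull the
predicates back along $f$. By induction on formulas, truth is preserved. Thus
spectra are closed upward.

The results also apply to the traditional first-order setting, with $k$ fixed
knowers, operators $K_i$ and $C_G$ for $i\le k$ and
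$G\subseteq\{1,\dots,k\}$, and a separate constant domain of objects.

\begin{corollary}
For K, T, S4, and S5, satisfiability over finite domains of two-variable
monodic formulas without equality is decidable in 2EXPTIME in that setting.
\end{corollary}

\begin{proof}
Take new unary predicates $I_1,\dots,I_k$, and assert that they are rigid and
nonempty. Replace $C_G$ by $C_{\bigvee_{i\in G}I_i(x)}$. Replace $K_i$ by
$C_{I_i(x)}$ for S4 and S5, and by $E_{I_i(x)}$, written with a variable among
$x,y$, for K and T. A model of the translation, restricted to its reachable
states, yields a model of the original formula: give knower $i$ the union of
the relations of the members of $I_i$, transitively closed for S4 and S5.
Conversely, duplicate objects until there are at least $k$, and let $k$ of
them play the knowers.
\end{proof}

Before proving the main theorems, we show that they cannot be improved. Fix
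propositions $l_0,l_1,l_2$, with indices modulo $3$. Write $s\to t$ if
$(s,t)\in\K_a$ for some $a$ and, for some $i$, $l_i$ holds at $s$ and
$l_{i+1}$ holds at $t$. If $x$ is not free in $\psi$, then
\[
X\psi=\bigwedge_{i}\bigl(l_i\rimp\forall xK_x(l_{i+1}\rimp\psi)\bigr)
\]
says that $\psi$ holds at all $\to$-successors. The formula
\[
\mathit{Next}(P,\chi)=\forall y\bigl((\chi\rimp XP(y))\land(\neg\chi\rimp
X\neg P(y))\bigr)
\]
says that at each $\to$-successor, $P$ is the set that $\chi(y)$ defines now.

Consider a tree whose nodes carry interpretations of the other predicates
over a set $\A$ with at least two agents $a_0,a_1$. We can turn it into an
S5-structure in which $\to$ is the child relation. Make just $l_d$ true at
depth $d$. Let each node of depth $d$ form, with its children, one class of
$\K_{a_{d\bmod 2}}$, and let all other classes be singletons. An S5-structure
is a $\Lambda$-structure for every $\Lambda$. So we obtain lower bounds for
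all five logics by building the intended models as trees and analyzing
arbitrary models in terms of $\to$.

\begin{example}\label{example}
The sentence
\[
\Box\forall y(\neg L(y)\rimp X\neg L(y))\ \land\
\Box\exists y(L(y)\land\neg XL(y))
\]
forces an infinite $\to$-path along which $L$ strictly decreases. It holds on
a path with $\A=\mathbb N$ and $L=\{j,j+1,\dots\}$ at depth $j$, and it holds
in no finite population.
\end{example}

\begin{proposition}\label{lower}
For each $\Lambda$:
\begin{enumerate}
\item[(a)] both problems in Theorem~\ref{complexity} are 2EXPTIME-hard;
\item[(b)] for each $n\ge1$ there is a sentence of $\Lan^2$ of length $O(n)$
whose smallest population has $2^k$ agents, where $k=2^{2^n}-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Unary predicates $A_1,\dots,A_n$ give each agent an address in
$\{0,\dots,2^n-1\}$. There are quantifier-free formulas
$\mathit{less}(x,y)$ and $\mathit{succ}(x,y)$ of length $O(n)$ for the order
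on addresses and for the successor modulo $2^n$. The sentence
$\forall x\exists y\,\mathit{succ}(x,y)\land
\Box\bigwedge_i\mathit{Next}(A_i,A_i(y))$ ensures that every address is used
and that addresses do not change along $\to$. We include it in both parts. A
\emph{$d$-successor}, for $d=0,1$, is a $\to$-successor at which the
proposition $t_d$ holds.

For part (a), fix an alternating Turing machine for a 2EXPTIME-complete
language that uses $2^n$ cells on inputs of length $n$ and halts on all
branches \cite{CKS}. View a configuration as a cyclic word of length $2^n$,
with the control state attached to the scanned cell. Each configuration has
two successors, a halting one being its own successor. A letter of successor
$d$ is a function $f_d$ of three adjacent letters. Use a predicate $P_\sigma$
for each letter $\sigma$. Say that initially the agents with address $j$ carry
letter $j$ of the starting configuration. Under $\Box$, say that each agent
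carries exactly one letter, that no agent carries a rejecting state, that
there is a $0$-successor or a $1$-successor, that there are both if the state
is universal, and that, for all $d,\sigma_1,\sigma_2,\sigma_3$,
\begin{multline*}
\forall y\bigl(\exists x(\mathit{succ}(x,y)\land P_{\sigma_1}(x))\land
P_{\sigma_2}(y)\land\exists x(\mathit{succ}(y,x)\land P_{\sigma_3}(x))\\
\rimp X(t_d\rimp P_{f_d(\sigma_1,\sigma_2,\sigma_3)}(y))\bigr).
\end{multline*}
In any model, following $d$-successors traces out an accepting computation
tree. Conversely, an accepting computation tree is a model with $2^n$ agents.

For part (b), a predicate $B$ stores a counter whose $j$th bit is carried by
the agents with address $j$. Say that $B$ is initially empty. Under $\Box$,
assert
\[
\mathit{Next}\bigl(B,\ \neg(B(y)\dimp\forall x(\mathit{less}(x,y)\rimp
B(x)))\bigr),
\]
so that each step increments the counter, and say that there are both a
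$0$-successor and a $1$-successor unless all bits are $1$. Also assert under
$\Box$ that $L$ is nonempty and that
\[
\forall y\bigl(\neg(L(y)\land H(y))\rimp X(t_0\rimp\neg L(y))\bigr)\land
\forall y\bigl(\neg(L(y)\land\neg H(y))\rimp X(t_1\rimp\neg L(y))\bigr).
\]
The sets $L$ at a $0$-successor and a $1$-successor are disjoint subsets of
the current $L$. The counter runs for $k$ steps, so initially $|L|\ge2^k$.
Conversely, take the full binary tree of depth $k$ and $\A=\{0,1\}^k$, with
any assignment of addresses that uses them all. At node $w$, let $L$ consist
of the extensions of $w$, and let $H$ consist of the extensions of $w0$.
\end{proof}

Each of the restrictions that define $\Lan^2$ is needed.

\begin{proposition}
For each $\Lambda$, the formulas valid in all finite populations are not
recursively enumerable if $\Lan^2$ is extended by (a) a third variable, (b)
equality, or (c) formulas $C_{\true}\psi$ in which $\psi$ has two free
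variables.
\end{proposition}

\begin{proof}
Part (a) already holds for first-order logic \cite{BGG}. Parts (b) and (c)
use a simulation of counter machines, as in the temporal case \cite{DFL}.
Given a two-counter machine, add a third counter that is incremented at each
step until the machine halts; after halting, it idles. The counters stay
bounded iff the machine halts.

In case (b), let $x\approx y$ be equality. In case (c), let it be a binary
predicate, and assert
$\forall x\forall y(\Box\,x\approx y\lor\Box\neg\,x\approx y)$. Call a
nonempty set $Y$ of agents a \emph{block} if $Y=\{b:a\approx b\}$ for every
$a\in Y$. Distinct blocks are disjoint, and we can say with two variables that
a predicate $Y$ is a block. Represent the control state by propositions and
counter $i$ by a predicate $Z_i$, initially empty. Under $\Box$, say that
there is a $\to$-successor and describe the instructions as follows. To
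increment counter $i$, say that $Y$ is a block disjoint from $Z_i$ and assert
$\mathit{Next}(Z_i,Z_i(y)\lor Y(y))$. To decrement it, say that $Y$ is a block
inside $Z_i$ and assert $\mathit{Next}(Z_i,Z_i(y)\land\neg Y(y))$. A zero test
asks whether $Z_i$ is empty, and the other counters are copied with
$\mathit{Next}$.

Along any $\to$-path, $Z_i$ is a union of as many blocks as the value of
counter $i$. So a model with a finite population bounds the counters.
Conversely, a bounded run gives such a model, with $\approx$ interpreted as
equality. The negation of our sentence is therefore valid in all finite
populations iff the machine does not halt.
\end{proof}

These examples show why the usual elimination procedure, as in \cite{HS},
does not suffice for the upper bounds. That procedure records which types
occur, whereas we need to know whether there are enough agents to go around.
We cannot record the numbers themselves, since we have no bound on them until
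Theorem~\ref{cutoff} is proved. Instead, we record how the agents move from
type to type, and we detect when some set of types is being drained.

\section{Proving the Main Results}\label{proofs}

Fix $\Lambda$ and a sentence $\phi\in\Lan^2$ of length $n$; free variables can
always be quantified away. We define a game and show that a winning strategy
yields a model. We then obtain a winning strategy from either a model or the
consistency of $\phi$.

\subsection{Types and pictures}

Let $\bar\psi$ be the result of exchanging $x$ and $y$ throughout $\psi$,
except in the subscripts of $C$. An \emph{eventuality} is a formula
$e=C_\gamma\psi$ in which $x$ is not free. Its \emph{unfolding} is
$\forall x(\gamma\rimp K_x(\psi\land e))$. Let $\Sigma$ be the least set that
contains $\phi$, $K_x\false$, and $P(x,y)$ for each binary $P$ in $\phi$; that
is closed under subformulas and $\psi\mapsto\bar\psi$; and that contains the
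unfolding of each of its eventualities. Then $|\Sigma|=O(n)$. From now on,
eventualities are taken from $\Sigma$.

A \emph{type} is a subset of $\Sigma$. Let $Q$ be the set of types, and let
$q=|Q|=2^{O(n)}$. For a type $u$, let $u/K=\{\theta:K_x\theta\in u\}$. Write
$u\leadsto u'$ if $u/K\subseteq u'$ and, in addition, $u/K\subseteq u'/K$ in
the case of S4, and $u/K=u'/K$ in the cases of S5 and KD45.

\begin{definition}
A \emph{picture} is a nonempty set $B$ with a map $\tp:B\times B\to Q$ such
that, for all $b,c\in B$ and all formulas in $\Sigma$ of the indicated forms:
\begin{enumerate}
\item[P1.] $\tp(b,c)$ respects $\neg$ and $\land$;
\item[P2.] $\psi\in\tp(b,c)$ iff $\bar\psi\in\tp(c,b)$;
\item[P3.] if $y$ is not free in $\psi$, then $\psi\in\tp(b,c)$ iff
$\psi\in\tp(b,b)$;
\item[P4.] $\forall y\psi\in\tp(b,c)$ iff $\psi\in\tp(b,c')$ for all
$c'\in B$;
\item[P5.] $P(x,x)\in\tp(b,b)$ iff $P(x,y)\in\tp(b,b)$;
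\item[P6.] $\tp(b,c)$ contains an eventuality iff it contains its unfolding;
for T, S4, and S5, $\tp(b,c)/K\subseteq\tp(b,c)$; and for KD45,
$K_x\false\notin\tp(b,c)$.
\end{enumerate}
\end{definition}

By P2, the analogues of P3 and P4 hold for $x$. Each state $s$ of a
$\Lambda$-structure gives a picture on $\A$, in which $\tp_s(a,z)$ is the set
of $\psi\in\Sigma$ such that $\psi[a,z]$ is true at $s$. Moreover,
\begin{equation}\label{step}
(s,s')\in\K_a\quad\text{implies}\quad \tp_s(a,z)\leadsto\tp_{s'}(a,z)
\text{ for all }z\in\A.
\end{equation}
Thus a step of agent $a$ directly constrains only the pairs that involve $a$.
This is what makes two variables manageable.

We shall enter a state by a step of one agent, called its \emph{owner}. Given
a picture with a distinguished element $o$, define
\[
\col(b)=\tp(o,b),\qquad \link(b,c)=(\col(b),\tp(b,c),\col(c)),\qquad
\Row(b)=\{\link(b,c):c\in B\}.
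\]
We call $\col(b)$ the \emph{color} of $b$. There are at most $q^3$ links, and
$\link(b,c)$ determines $\link(c,b)$. The next lemma is a version of the
small-model construction for two-variable logic \cite{GKV}.

\begin{lemma}\label{small}
Let $A$ be a picture with distinguished element $o$. Let
$I\subseteq A\times A$ be a finite set containing a pair with each link that
occurs in $A$. There are a picture $B$ of size $3|I|+1$, with distinguished
element $o_B$, and a map $h:B\to A$ with $h(o_B)=o$, such that:
\begin{enumerate}
\item[(a)] $\link(b,b)=\link(h(b),h(b))$ and $\Row(b)=\Row(h(b))$ for all
$b\in B$;
\item[(b)] if $b\in B$, $(a,a')\in I$, and $\link(a,a')\in\Row(h(b))$, then
there is $c\ne b$ with $h(c)=a'$ and $\link(b,c)=\link(a,a')$;
\item[(c)] if $(a,a')\in I$, then $a'$ is in the range of $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\{o_B\}\cup(I\times\mathbb Z_3)$ and $h((a,a'),i)=a'$, so that (c)
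holds. Set $\tp(b,c)=\tp(h(b),h(c))$, with the following exception. If
$b\in I\times\{i\}$, $c=((a,a'),i+1)$, and $\link(a,a')\in\Row(h(b))$, set
$\tp(b,c)=\tp(a,a')$ and $\tp(c,b)=\tp(a',a)$. Since we work modulo $3$, no
pair is assigned twice.

The exception affects neither the diagonal nor the pairs involving $o_B$, so
$h$ preserves colors and diagonal links. In the exceptional case,
$\link(b,c)=\link(a,a')\in\Row(h(b))$ and
$\link(c,b)=\link(a',a)\in\Row(h(c))$. Hence
$\Row(b)\subseteq\Row(h(b))$ for every $b$.

Part (b) holds by construction if $b\neq o_B$. If
$\link(a,a')\in\Row(o)$, then its first entry is $\col(o)$ and its last two
entries are equal, so it is $\link(o,a')$. Thus $c=((a,a'),0)$ works for
$o_B$. Part (b) gives $\Row(h(b))\subseteq\Row(b)$, which proves (a).
Finally, P2 holds by construction, and the other conditions on pictures
follow from (a).
\end{proof}

A picture is \emph{small} if its domain is a subset of $\{1,\dots,m\}$, where
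$m=3(q^3+2)+1$.

\subsection{Flows}

A \emph{flow} is a sequence $U_0,G_1,U_1,G_2,\dots$, where each $U_j$ is a
nonempty set of types and $G_j\subseteq U_{j-1}\times U_j$ is a relation with
domain $U_{j-1}$ and range $U_j$. Think of $G_j$ as the set of moves made by
agents at step $j$. For $i\le j$, let $T_{i,j}$ be the composition
$G_{i+1};\dots;G_j$, which is the identity on $U_i$ if $i=j$.

For a relation $T$, write $u\sim_Tu'$ if $T^{-1}(u)=T^{-1}(u')$. Say that $T$
\emph{leaks} at $G$ if two types that are not $\sim_T$-equivalent have a
common $G$-successor. The following facts are immediate.
\begin{enumerate}
\item[F1.] If $i\le k\le j$, then $\sim_{T_{k,j}}$ refines $\sim_{T_{i,j}}$.
\item[F2.] If $T$ does not leak at $G$ and $(u,u')\in G$, then
$(T;G)^{-1}(u')=T^{-1}(u)$.
\end{enumerate}

Following \cite{BDGGG}, we keep a \emph{list} of relations as we read a flow.
Initially it contains only $T_{0,0}$. On reading $G_{j+1}$, we replace each
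entry $T$ by $T;G_{j+1}$ and append $T_{j+1,j+1}$. We then simultaneously
delete every entry that has the same equivalence relation as the entry just
before it. The list at time $j$ consists of relations $T_{i,j}$ for increasing
$i$. By F1 their equivalence relations get strictly finer, so the list has at
most $q$ entries. In particular, deletions occur infinitely often.

A step \emph{leaks at place $\ell$} if the $\ell$th entry of the old list
leaks at the relation being read. A flow is \emph{sustainable} if there is no
$\ell$ such that infinitely many steps leak at place $\ell$ while only
finitely many delete an entry at a place $\le\ell$.

A \emph{cone} is a sequence of sets $Y_j\subseteq U_j$ with
$Y_j=G_{j+1}^{-1}(Y_{j+1})$. It has an \emph{exit} at $j$ if $G_{j+1}$ has an
edge from $Y_j$ to a type outside $Y_{j+1}$.

\begin{lemma}\label{cone}
In a sustainable flow, every cone has finitely many exits.
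\end{lemma}

\begin{proof}
Let $p\ge 2$ be the least place at which deletions occur infinitely often.
From some time $J$ on, the entry at place $p-1$ is $T_{i,j}$ for a fixed $i$,
and by sustainability we may assume that it never leaks after $J$. By F2,
the set $T_{i,j}^{-1}(u)$ is then constant along the edges after time $J$.
Each late deletion at place $p$ removes an entry $T_{k',j}$ with the same
equivalence relation as $T_{i,j}$. An index $k'$ is deleted at most once, so
these indices are unbounded.

Now let $k\ge J$, $u\in Y_k$, and $(u,u')\in G_{k+1}$. Choose $j\ge k'\ge k+1$
with ${\sim_{T_{k',j}}}={\sim_{T_{i,j}}}$. There are $v\in Y_j$ with
$(u,v)\in T_{k,j}$ and $v'\in U_j$ with $(u',v')\in T_{k+1,j}$. Both are
reached from $u$, so $v\sim_{T_{i,j}}v'$. Hence $v\sim_{T_{k',j}}v'$, and
$v\sim_{T_{k+1,j}}v'$ by F1. Therefore $(u',v)\in T_{k+1,j}$, so
$u'\in Y_{k+1}$. Thus there is no exit after time $J$.
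\end{proof}

\subsection{The game}

Eve claims that $\phi$ is satisfiable, and Adam disputes it. A
\emph{position} consists of a set $U$ of types, a type $u_0\in U$, and possibly
a \emph{focus} $(u,e)$, where $u\in U$ and $e\notin u$ is an eventuality. A
position is \emph{initial} if $\phi\in u_0$ and there is no focus. A
\emph{round} goes as follows.
\begin{enumerate}
\item Eve chooses a small picture $B$ with a distinguished element $o$, such
that the set of colors is $U$ and $\col(o)=u_0$. If there is a focus $(u,e)$,
she also chooses a \emph{focus element} $c_f$ of color $u$.
\item Adam makes a challenge of one of two kinds.
\begin{enumerate}
\item[(i)] He chooses $b,c\in B$ and $K_x\theta\in\Sigma-\tp(b,c)$.
\item[(ii)] He chooses $c\in B$ and an eventuality
$e=C_\gamma\psi\notin\tp(c,c)$. We put $\theta=\psi\land e$, and Eve chooses
$b\ne c$ with $\gamma\in\tp(b,c)$ and $K_x\theta\notin\tp(b,c)$.
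\end{enumerate}
\item For each $d\in B$, Eve chooses a nonempty set $F(d)$ of types $v$ with
$\tp(b,d)\leadsto v$. She also chooses $u_0'\in F(b)$ and $u'\in F(c)$ such
that $\theta\notin u'$, with $u'=u_0'$ if $b=c$.
\end{enumerate}
The next position consists of $U'=\bigcup_dF(d)$ and $u_0'$. It has focus
$(u',e)$ if the challenge was of kind (ii) and $\psi\in u'$; otherwise it has
no focus. The \emph{graph} of the round is
$G=\{(\col(d),v):d\in B,\ v\in F(d)\}$, so an infinite play determines a flow.
A round is \emph{repeating} if it starts with a focus $(u,e)$ and Adam makes
the challenge $(c_f,e)$.

A player who cannot move loses. In the \emph{unrestricted game}, Eve wins an
infinite play if infinitely many rounds are not repeating. In the
\emph{finite-population game}, the flow must in addition be sustainable. We
say that Eve \emph{wins the game} if she has a winning strategy from some
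initial position.

\begin{lemma}\label{parity}
By adding finite memory to the positions, each game can be turned into a
parity game of size $2^{2^{O(n)}}$ with $O(q)$ priorities.
\end{lemma}

\begin{proof}
There are $2^{2^{O(n)}}$ positions and moves, and the unrestricted game is
already a parity game. For the other game, add the current list to the
position; there are $2^{O(q^3)}$ lists. Give a round the least of the numbers
$2p$, for a deletion at place $p$, and $2\ell+1$, for a leak at place $\ell$;
give it $2q+4$ if there is neither. The flow is sustainable iff the least
number that occurs infinitely often is even. Finally, remember the least
number seen since the last nonrepeating round. Use it as the priority of the
next nonrepeating round, and give repeating rounds priority $2q+5$.
\end{proof}

From now on, positions include this memory. In a finite parity game, one of
the players has a positional winning strategy from each position, and the
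winner can be found in time $V^{O(d)}$ for size $V$ and $d$ priorities
\cite{Zielonka}. So both games can be solved in time $2^{2^{O(n)}}$.

\subsection{From a strategy to a structure}

Let $V$ be the number of positions of the finite-population game. Let
$W=V2^q$ and $r=4mq$.

\begin{proposition}\label{build}
\begin{enumerate}
\item[(a)] If Eve wins the finite-population game, then $\phi$ is satisfiable
with $N$ agents for every finite $N\ge r^{W+2}$.
\item[(b)] If Eve wins the unrestricted game, then $\phi$ is satisfiable in
every infinite population.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a positional winning strategy $\sigma$ and a set $\A$ of the required
size. A finite set with at least $2k$ elements can be divided into $k$ parts,
each containing at least a fraction $1/(2k)$ of it, in such a way that two
given elements land in prescribed parts. We call this an \emph{even division}.
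For an infinite set, it means a division into infinite parts.

We build a tree. Each node $w$ carries a finite play that follows $\sigma$,
ending in a position with types $U$ and $u_0$. It also carries a coloring of
$\A$ by $U$ and an owner of color $u_0$. If there is a focus $(u,e)$, it
carries a focus agent of color $u$, different from the owner. At the root we
divide $\A$ evenly among the colors.

At $w$, the strategy supplies a picture $B$. Divide the agents of each color
evenly among the elements of $B$ of that color, placing the owner at $o$ and
the focus agent at $c_f$. This gives a surjection $\lambda:\A\to B$. Put
$\tp_w(a,z)=\tp(\lambda(a),\lambda(z))$, which makes $\A$ a picture. The node
$w$ gets the following children.
\begin{itemize}
\item For all $a,z\in\A$ and $K_x\theta\in\Sigma-\tp_w(a,z)$, there is a child
for the challenge of kind (i) with $b=\lambda(a)$ and $c=\lambda(z)$.
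\item For each $z\in\A$ and each eventuality $e\notin\tp_w(z,z)$, there is a
child for the challenge $(\lambda(z),e)$. Here we let $a$ be any agent placed
at the element $b$ chosen by $\sigma$. Note that $a\ne z$.
\end{itemize}
In either case $\sigma$ supplies $F$, $u_0'$, and $u'$. Divide the agents
placed at each $d$ evenly among the colors in $F(d)$, giving $a$ color $u_0'$
and $z$ color $u'$. If $a=z$, then $b=c$ and these instructions agree. This is
the coloring of the child $w'$. Its owner is $a$, and its focus agent, if it
needs one, is $z$. We call $w'$ an \emph{$a$-child} of $w$. Since $a$ is placed
at the distinguished element of the next picture, the color of any agent $z'$
at $w'$ is $\tp_{w'}(a,z')$. Hence
\begin{equation}\label{child}
\tp_w(a,z')\leadsto\tp_{w'}(a,z')\text{ for all }z'\in\A,\qquad
\theta\notin\tp_{w'}(a,z).
\end{equation}

In case (b), all these divisions are clearly possible. In case (a), they are
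possible at $w$ provided that each color has at least $r$ agents there. When
that is so, agents move only along the edges of the graph of the round, and
each edge carries at least a fraction $1/r$ of the agents of its source color.
We show by induction on depth that each color does have at least $r$ agents.

Let $w$ have depth $j$, let $u\in U_j$, and put $Y_i=T_{i,j}^{-1}(u)$ for
$i\le j$. We claim that this finite cone has at most $W$ exits. Otherwise there
are exits at two times $i<i'$ at which both the positions and the sets $Y_i$
and $Y_{i'}$ are equal. Adam can repeat the rounds between $i$ and $i'$
forever. The resulting play follows $\sigma$, so its flow is sustainable. But
repeating $Y_i,\dots,Y_{i'-1}$ gives a cone with infinitely many exits,
contradicting Lemma~\ref{cone}.

Let $N_i$ be the number of agents whose color at the ancestor of $w$ of depth
$i$ lies in $Y_i$. Since $Y_0\ne\emptyset$, we have $N_0\ge N/(2q)$. Every
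color in $Y_i$ has an edge into $Y_{i+1}$, so $N_{i+1}\ge N_i/r$. If there is
no exit at $i$, then $N_{i+1}\ge N_i$. Hence $N_j\ge N/(2qr^W)\ge r$, as
required.

The nodes of the tree are the states of our structure $M$. Let $\K_a$ be the
$a$-child relation for K, its reflexive closure for T, its reflexive
transitive closure for S4, and the equivalence relation that it generates for
S5. For KD45, let $(w,w')\in\K_a$ if $w$ and $w'$ are related by that
equivalence relation and $w'$ is an $a$-child of some node. This relation is
Euclidean and transitive. It is serial because $K_x\false$ lies in no type, so
that every node has an $a$-child. In all five cases, $\K_a$ contains the
$a$-child relation, and it follows from (\ref{child}) and P6 that
\begin{equation}\label{box}
\text{if }(w,w')\in\K_a\text{ and }K_x\theta\in\tp_w(a,z),\text{ then }
\theta\in\tp_{w'}(a,z).
\end{equation}
At $w$, make $p$, $P(a)$, and $P(a,z)$ true according to whether $p$, $P(x)$,
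and $P(x,y)$ belong to $\tp_w(a,z)$. By P2 and P3 this is well defined.

We show by induction on the length of $\chi\in\Sigma$ that $\chi[a,z]$ is true
at $w$ iff $\chi\in\tp_w(a,z)$. By P2 it suffices to treat one of $\chi$ and
$\bar\chi$. Atoms, connectives, and quantifiers are handled by P1--P5. The
case of $K_x\theta$ follows from (\ref{box}) and (\ref{child}). It remains to
consider an eventuality $e=C_\gamma\psi$. Its membership in $\tp_w(a,z)$ does
not depend on $a$, and the same is true of $\psi$.

Suppose that $e\in\tp_w(z,z)$, and that agent $a$ makes a $\gamma$-step from
$w$ to $w'$. By the induction hypothesis, $\gamma\in\tp_w(a,z)$. By P6,
$K_x(\psi\land e)\in\tp_w(a,z)$, so $\psi$ and $e$ belong to $\tp_{w'}(a,z)$
by (\ref{box}). Iterating this argument shows that $e$ is true of $z$ at $w$.

Suppose instead that $e\notin\tp_w(z,z)$. Move to the child for $z$ and $e$;
by the induction hypothesis, this is a $\gamma$-step. Either $\psi$ is false
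of $z$ there, or the child has a focus with eventuality $e$ and focus agent
$z$. In the latter case, move again to the child for $z$ and $e$, and so on.
All rounds after the first are repeating. Since $\sigma$ is winning, the
process stops, at a state where $\psi$ is false of $z$. Thus $e$ is false of
$z$ at $w$.

The play starts at an initial position, so $\phi$ is true at the root.
\end{proof}

\subsection{From a structure to a strategy}

To treat satisfiability and consistency together, we allow nonstandard
interpretations of common knowledge. A \emph{general structure} is a
$\Lambda$-structure with an additional binary relation for each operator
$C_\gamma$, which is now interpreted as the necessity operator of that
relation. We require two properties, for all formulas of $\Lan$.
``Everywhere'' means at all states and under all assignments.
\begin{enumerate}
\item[G1.] $C_\gamma\psi\dimp E_\gamma(\psi\land C_\gamma\psi)$ is true
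everywhere.
\item[G2.] If $\chi\rimp E_\gamma(\psi\land\chi)$ is true everywhere, then so
is $\chi\rimp C_\gamma\psi$.
\end{enumerate}
A general structure is \emph{pseudofinite} if it also has the following
property.
\begin{enumerate}
\item[G3.] For all $\alpha(x)$ and $\beta(x,y)$, consider the family of sets
$\{d:\beta[a,d]\text{ is true at }s\}$, where $s\in S$ and $\alpha[a]$ is true
at $s$. If this family is nonempty, then some unary predicate has a maximal
member of the family as its value at every state.
\end{enumerate}
Every $\Lambda$-structure is a general structure. If its population is finite,
we can make it pseudofinite by using predicates that do not occur in $\phi$ to
name all subsets of $\A$. In a general structure, each $\tp_s$ is still a
picture and (\ref{step}) still holds.

\begin{proposition}\label{win}
If $\phi$ is true at a state of a general structure, then Eve wins the
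unrestricted game. If the structure is pseudofinite, then she wins the
finite-population game.
\end{proposition}

\begin{proof}
Call $(s,o,z)\in S\times\A\times\A$ an \emph{instance} of a position if
$U=\{\tp_s(o,d):d\in\A\}$, $u_0=\tp_s(o,o)$, and, when there is a focus
$(u,e)$, $\tp_s(o,z)=u$. This condition is expressed by a formula in $x$ and
$y$, evaluated at $s$ with values $o$ and $z$. Some initial position $v_0$ has
an instance. Suppose, for a contradiction, that Adam has a positional winning
strategy $\tau$ from $v_0$. We consider only the positions that can be reached
from $v_0$ when he follows $\tau$.

We first describe how Eve can play a round from an instance $(s,o,z)$ by
copying the structure. She applies Lemma~\ref{small} to $\tp_s$ and $o$. For
$I$ she takes one pair for each link, the pair $(z,z)$, and any one further
pair. She plays the resulting small picture, with a focus element such that
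$h(c_f)=z$ if there is a focus. Adam answers according to $\tau$. If his
challenge is $(c,e)$, then the unfolding of $e$ is false of $h(c)$ at $s$, so
Lemma~\ref{small}(b) gives Eve a legal choice of $b\neq c$. She makes any legal
choice.

For either kind of challenge, let $a=h(b)$. By Lemma~\ref{small}(a), there is
an agent $z'$ with $\link(a,z')=\link(b,c)$, and we take $z'=a$ if $b=c$. Then
$K_x\theta[a,z']$ is false at $s$, so $\theta[a,z']$ is false at some $s'$
with $(s,s')\in\K_a$. Eve takes any such $z'$ and $s'$ and plays
\[
F(d)=\{\tp_{s'}(a,d'):d'\in\A,\ \link(a,d')=\link(b,d)\},\quad
u_0'=\tp_{s'}(a,a),\quad u'=\tp_{s'}(a,z').
\]
Here links between agents are computed at $s$ with distinguished element $o$.
The move is legal by (\ref{step}) and Lemma~\ref{small}(a), and $(s',a,z')$ is
an instance of the next position. Since $\Row(b)=\Row(a)$, the graph of the
round is exactly
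\begin{equation}\label{graph}
G=\{(\tp_s(o,d),\tp_{s'}(a,d)):d\in\A\}.
\end{equation}
We say that such a round is \emph{copied} from $(s,o,z)$ and \emph{leads to}
$(s',a,z')$. At least one round can be copied from each instance.

A \emph{trap} $\X$ assigns to each position $v$ a set $\X_v$ of instances of
$v$, subject to three conditions. Each $\X_v$ is defined by a formula
$\xi_v(x,y)$ of $\Lan$. Some $\X_v$ is nonempty. Every round from $v$ to $v'$
that is copied from a member of $\X_v$ leads to a member of $\X_{v'}$. The
assignment of all instances is a trap. The \emph{rounds of} $\X$ are the rounds
of the game that can be copied from its members. The game is finite, so we may
choose a trap with as few rounds as possible.

The rounds of $\X$ are the edges of a finite directed multigraph on the
positions with $\X_v\neq\emptyset$, and each such position has an outgoing
edge. Restricting $\X$ to a strongly connected component with no edge leaving
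it gives another trap. So we may assume that this multigraph is strongly
connected. There is then a play from $v_0$ that follows $\tau$, eventually uses
only rounds of $\X$, and uses each of them infinitely often. Adam wins this
play, which leaves two cases.

\emph{Case 1: every round of $\X$ is repeating.} Then all positions of the
trap have a focus, with the same eventuality $e=C_\gamma\psi$. Let
\[
\chi(y)=e\lor\exists x\bigvee_v\xi_v(x,y).
\]
We claim that $\chi\rimp E_\gamma(\psi\land\chi)$ is true everywhere. Suppose
that $\chi$ is true of $z$ at $s$, that $\gamma[a]$ is true at $s$, and that
$(s,s')\in\K_a$. If $\psi\land e$ is true of $z$ at $s'$, there is nothing to
prove. Otherwise $e$ is false of $z$ at $s$, by G1, so $(s,o,z)\in\X_v$ for
some $o$ and $v$. Let Eve copy a round from this instance, with $(z,a)$ as the
further pair in $I$. The round is repeating, so Adam challenges $(c_f,e)$. By
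Lemma~\ref{small}(b), Eve can answer with an element $b$ such that $h(b)=a$
and $\link(b,c_f)=\link(a,z)$. She can then choose $z'=z$ and the given state
$s'$. Thus $(s',a,z)$ is in the trap, so $\chi$ is true of $z$ at $s'$. The new
position has a focus, so $\psi$ is true of $z$ at $s'$ as well. This proves
the claim.

By G2, $\chi\rimp e$ is true everywhere. But for any member $(s,o,z)$ of the
trap, $\chi$ is true of $z$ at $s$ and $e$ is false. This is a contradiction.

\emph{Case 2: the game is the finite-population game, some round $\rho$ of
$\X$ leaks at a place $\ell$, and no round of $\X$ deletes an entry at a place
$\le\ell$.} Then the list of every position of the trap has an $\ell$th entry,
and each round of $\X$ changes this entry from $T$ to $T;G$. Let $v$ be the
position at which $\rho$ starts, and let $T_v$ be its $\ell$th entry. Since
$\rho$ leaks, there are types $t,u_1,u_2$ such that $(t,u_1)\in T_v$,
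$(t,u_2)\notin T_v$, and $u_1$ and $u_2$ have a common successor in the graph
of $\rho$.

To a member $(s,o,z)$ of the trap, at a position with $\ell$th entry $T$,
associate the group
\[
Z=\{d\in\A:(t,\tp_s(o,d))\in T\}.
\]
For each position, $Z$ is defined by a formula $\beta(x,y)$, namely a Boolean
combination of members of $\Sigma$. By (\ref{graph}), $Z$ never loses a member
in a copied round. Whenever $\rho$ is copied, $Z$ gains a member, because some
agent moves from $u_2$ to the common successor.

Apply G3 with $\alpha=\exists y\,\xi_v$ and the formula $\beta$ for $v$. We get
a predicate whose constant value $R$ is maximal among the groups associated
with members of $\X_v$. The members of $\X$ with $Z\supseteq R$ form a trap. By
minimality it has the same rounds as $\X$, including $\rho$. Hence some member
of $\X$ has $Z\supsetneq R$, and the members with this property also form a
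trap. By the maximality of $R$, this last trap has no member at $v$. So $\rho$
is not one of its rounds, contradicting the minimality of $\X$.
\end{proof}

\subsection{Completing the proofs}

\begin{lemma}\label{henkin}
A $\AX$-consistent sentence is true at a state of a general structure. A
$\AXf$-consistent sentence is true at a state of a pseudofinite general
structure.
\end{lemma}

\begin{proof}
We prove the second statement. For the first, omit the sentences $\eta_i$ and
the verification of G3.

Let $\chi_0$ be $\AXf$-consistent, and enumerate all pairs
$(\alpha_i,\beta_i)$ of the kind that appear in Fin. Given $\chi_i$, choose a
unary predicate $R_i$ that does not occur in $\chi_i$, $\alpha_i$, or
$\beta_i$, and let
\[
\eta_i=\bigl(\Diamond\exists x\,\alpha_i\rimp
\mathit{Max}(R_i,\alpha_i,\beta_i)\bigr),\qquad \chi_{i+1}=\chi_i\land\eta_i .
\]
If $\chi_{i+1}$ were inconsistent, then both
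$\chi_i\rimp\Diamond\exists x\,\alpha_i$ and
$\mathit{Max}(R_i,\alpha_i,\beta_i)\rimp\neg\chi_i$ would be provable, and Fin
would yield $\neg\chi_i$. Thus $\{\chi_0,\eta_0,\eta_1,\dots\}$ is consistent,
and in particular $\AX$-consistent.

From C1 and RC1 we derive in the usual way that each $C_\gamma$ is a normal
modal operator and that the equivalence in G1 is provable. The Barcan formula
for $C_\gamma$ is provable too: C1 and BF give
$\forall zC_\gamma\psi\rimp E_\gamma(\forall z\psi\land\forall zC_\gamma\psi)$,
and RC1 applies. We can therefore use the standard canonical model for
quantified modal logic with the Barcan formula \cite[Chapter~14]{HC}, as is
done for term-indexed operators in \cite{LAR}. Its agents are the variables,
after countably many new ones are added. Its states are the maximal
$\AX$-consistent sets that contain a witness for each of their existential
formulas. Each $K_z$ and each $C_\gamma$ has its canonical relation. A formula
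is true at a state under the identity assignment iff it belongs to that
state, all theorems are true everywhere, and the axioms of $\Lambda$ give the
relations $\K_z$ the required properties. Some state $s_0$ contains $\chi_0$
and every $\eta_i$.

Restrict this model to the states that can be reached from $s_0$ by these
relations. The formulas $\Box\psi\rimp K_z\Box\psi$ and
$\Box\psi\rimp C_\gamma\Box\psi$ are theorems, by C1 and RC1 respectively. So,
under any assignment, $\Box\psi$ is true at $s_0$ iff $\psi$ is true at all
remaining states. Thus the sentences $\eta_i$ give G3.

For G2, let $\zeta$ be $\chi\rimp E_\gamma(\psi\land\chi)$. Then
$\chi\land\Box\zeta\rimp E_\gamma(\psi\land\chi\land\Box\zeta)$ is a theorem,
and hence so is $\chi\land\Box\zeta\rimp C_\gamma\psi$, by RC1. If $\zeta$ is
true everywhere, then so is $\Box\zeta$, and G2 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
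Soundness was noted in Section~\ref{syntax}. If a formula of $\Lan^2$ is not
provable in $\AXf$, then the existential closure $\phi$ of its negation is
consistent. By Lemma~\ref{henkin} and Proposition~\ref{win}, Eve wins the
finite-population game for $\phi$. By Proposition~\ref{build}, $\phi$ is
satisfiable in a finite population. This proves (b). The proof of (a) is the
same, using the unrestricted game.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{complexity} and~\ref{cutoff}]
By Propositions~\ref{build} and~\ref{win}, $\phi$ is satisfiable in a finite
population iff Eve wins the finite-population game, and it is satisfiable iff
she wins the unrestricted game. Lemma~\ref{parity} gives the time bound, and
Proposition~\ref{lower}(a) gives hardness.

If $\phi$ is satisfiable, then Proposition~\ref{build}(b) puts every infinite
cardinal in its spectrum. If it is satisfiable in a finite population, then
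Proposition~\ref{build}(a) puts $r^{W+2}$ in its spectrum, where
$r=2^{O(n)}$ and $W=2^{2^{O(n)}}$. Since spectra are closed upward, we obtain
the three cases and the bound. Example~\ref{example} shows that the second
case occurs, and Proposition~\ref{lower}(b) shows that the bound is optimal.
\end{proof}

\section{Conclusions}

When we can quantify over agents, reasoning about an unknown finite number of
them differs from reasoning about infinitely many. For $\Lan^2$ we have
determined the difference. It is captured by the rule Fin, and it does not
change the complexity of the decision problem, even though the smallest finite
counterexample may have triply exponentially many agents.

Two questions remain open.
\begin{itemize}
\item Our derivations may leave $\Lan^2$, and Fin introduces a new predicate.
We do not know whether validity in all finite populations can be axiomatized
by finitely many axiom schemes added to $\AX$.
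\item We have not considered distributed knowledge. Our proof depends on each
step having a single owner, so that it constrains only one row of a picture.
A step shared by a whole group constrains many rows at once. It would be
useful to know which restricted forms of distributed knowledge preserve
decidability over finite populations.\end{itemize}

\end{document}
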